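\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lsh}[1]{\tilde{\mathbf{#1}}}
\newcommand{\rsh}[1]{\hat{\mathbf{#1}}}

\begin{document}
\title{A Short Proof of the Worker Bound for Secure Multi-Party Computation on Massive Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several sources want a cluster of workers to evaluate a polynomial of their private matrices for a master. Each worker may receive a share of only $1/k$ the size of each input. Any $t-1$ workers must learn nothing, and the master must learn only the result. Akbari Nodehi and Maddah-Ali proved that $\min\{2k^2+2t-3,\,k^2+kt+t-2\}$ workers suffice over a large enough field. We give a short, self-contained proof. One factor of each product is multiplied by a Vandermonde matrix, and the other is replaced by a random preimage under the same matrix. Correctness is then the associative law. Intermediate results are kept as plain sums, so there is only one interactive procedure. Both privacy conditions follow from one bijection. The proof needs only $k+2t-2$ workers, the number obtained by Mital, Ling, and G\"und\"uz using roots of unity. A short extension gives the original bound over every finite field.
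\end{abstract}

\section{Introduction}

A computation on very large private matrices may have to be spread over machines that can neither store the data nor be trusted with it. Secure multi-party computation (MPC) addresses the lack of trust. The BGW scheme~\cite{BGW}, based on Shamir sharing~\cite{Shamir}, evaluates any polynomial with $2t-1$ workers, of which $t-1$ may collude. However, each of its shares is as large as an input.

Akbari Nodehi and Maddah-Ali~\cite{NM} asked how many workers are needed if the shares must be $k$ times smaller. Their main theorem is the bound~\eqref{eq:main} below. Their proof counts the monomials in a product of two sparse polynomials, and finds evaluation points through generalized Vandermonde determinants. It then verifies five procedures, three of them interactive, and argues privacy separately for the workers and for the master.

In this paper, we prove the theorem from three observations.
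\begin{enumerate}
\item The shares of a right factor can be \emph{defined} by the linear equations that make the product correct. No polynomials are multiplied, so there are no unwanted terms to count or cancel.
\item If a matrix is stored as a sum with one summand per worker, then every linear operation on it is local. This includes transposition. The workers communicate only to turn a sum into a sharing.
\item Any $t-1$ shares can be chosen freely, and together with the secret they determine the other shares. The first half gives privacy at the workers. The second half reduces privacy at the master to privacy at the workers.
\end{enumerate}

Sections~\ref{sec:setting} and~\ref{sec:prelim} give the model and background, Section~\ref{sec:main} states the result, and Section~\ref{sec:example} gives an example. The proof consists of Theorems~\ref{thm:sharing} and~\ref{thm:alg}, in Sections~\ref{sec:sharing}--\ref{sec:alg} and two brief appendices. Section~\ref{sec:ext} treats small fields, which the proof in~\cite{NM} does not cover.

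\emph{Notation:} We write $[n]=\{1,\dots,n\}$ and use the convention $0^0=1$. Matrices are in boldface, and $\mb I_d$ is the $d\times d$ identity. Entropy and mutual information are denoted by $H$ and $I$.

\subsection{Earlier and Follow-up Results}

The closest work is that of Mital, Ling, and G\"und\"uz~\cite{MLG}. They split a product along its inner dimension, as in MatDot codes~\cite{MatDot}, and multiply with $N=k+2t-2$ workers when $N$ divides $|\F|-1$. They reach general polynomials through further procedures for chained products, conversion of shares, and transposition. That worker count and the terms \emph{left} and \emph{right} share are theirs. When our evaluation points are the $N$th roots of unity, our sharings agree with theirs up to scaling and the position of the masks.

For a single product, Makkonen~\cite{Makkonen} weakened the field condition to $|\F|\ge N$. He cancels the unwanted terms with a dual Reed--Solomon codeword and then inverts an auxiliary Hankel matrix. Other block partitions in the model of~\cite{NM} are studied in~\cite{NM2}. A multiplication protocol with $2k+2t-3$ workers appears in~\cite{HMA}, as a step towards tolerating malicious workers. The sparse-polynomial approach to a single product is pursued in~\cite{GASP,He,BDT}.

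Our ingredients are classical. A left sharing is a ramp sharing~\cite{BM}, and a right sharing is a coset encoding~\cite{OW}. Multiplying secrets by pairing a linear scheme with its dual is due to Cramer, Damg{\aa}rd, and Maurer~\cite{CDM}. The resharing step is that of Gennaro, Rabin, and Rabin~\cite{GRR}. Postponing it across linear operations is folklore; see~\cite{GPS} for general transformations of sharings. Recovering the output shares from the result and the coalition's shares is standard in proofs for BGW~\cite{AL}. Our contribution is the short proof obtained by combining these ideas, together with its extension to all finite fields.

\section{Problem Setting}\label{sec:setting}

We use the model of~\cite{NM}. There are $\Gamma$ sources, $N$ workers, and a master. Private links join each worker to every other party, and all parties follow the protocol. Let $\F$ be a finite field, let $k\mid m$, and put $d=m/k$. Source $\gamma$ has a matrix $\mb X^{[\gamma]}\in\F^{m\times m}$. The tuple $\mc X=(\mb X^{[1]},\dots,\mb X^{[\Gamma]})$ has an arbitrary distribution. The master wants $\mb Y=\mb G(\mc X)$. Here $\mb G$ is a \emph{polynomial function}: an expression built from the inputs and constant matrices by sums, scalar multiples, transposes, and products. A scheme has three phases.
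\begin{enumerate}
\item \emph{Sharing:} Each source sends each worker one matrix in $\F^{m\times d}$.
\item \emph{Computation and Communication:} The workers compute and exchange messages.
\item \emph{Reconstruction:} Worker $n$ sends a message $\mb O_n$ to the master. We write $\mb O=(\mb O_1,\dots,\mb O_N)$.
\end{enumerate}
The \emph{view} $\mc W_{\mc S}$ of a set $\mc S\subseteq[N]$ of workers consists of their random choices and all the messages they receive. We require
\begin{align}
&\text{correctness:} && H(\mb Y\mid\mb O)=0,\label{eq:correct}\\
&\text{privacy at the workers:} && I(\mc X;\mc W_{\mc S})=0\quad\text{whenever }|\mc S|\le t-1,\label{eq:workers}\\
&\text{privacy at the master:} && I(\mc X;\mb O\mid\mb Y)=0.\label{eq:master}
\end{align}
In~\cite{NM}, the view contains only the received messages, so~\eqref{eq:workers} implies the condition stated there.

\begin{definition}
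$N^\star_{\mb G}(t,k)$ is the least $N$ for which some scheme satisfies \eqref{eq:correct}--\eqref{eq:master}.
\end{definition}

\section{Preliminaries}\label{sec:prelim}

For $k=1$, the usual multiplication protocol~\cite{BGW,GRR} has two steps. The workers first compute local matrices whose sum is the product. Each worker then shares its own matrix, and adds the shares it receives. We keep both steps and change the sharing. The only algebraic fact we need for this is the following.
\begin{quote}
(V) If $\alpha_1,\dots,\alpha_r$ are distinct elements of a field, then the Vandermonde matrix $(\alpha_n^{j-1})_{j,n\in[r]}$ is invertible.
\end{quote}
It follows that the block matrix $(\alpha_n^{j-1}\mb I_d)_{j,n\in[r]}$ is invertible too.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
For all $k,t\in\mathbb N$ and every polynomial function $\mb G$,
\begin{equation}\label{eq:main}
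N^\star_{\mb G}(t,k)\le\min\{2k^2+2t-3,\ k^2+kt+t-2\}.
\end{equation}
More precisely:
\begin{enumerate}
\item[(a)] $N^\star_{\mb G}(t,k)\le k+2t-2$ if $|\F|\ge k+2t-2$;
\item[(b)] $N^\star_{\mb G}(t,k)\le 2k+2t-3$ over every finite field.
\end{enumerate}
\end{theorem}

Each of these two bounds implies~\eqref{eq:main}, because
\[
k+2t-2\le 2k+2t-3\le 2k^2+2t-3
\]
and
\[
(k^2+kt+t-2)-(2k+2t-3)=(k-1)(k+t-1)\ge0.
\]

\begin{remark}
Inequality~\eqref{eq:main} is Theorem~1 of~\cite{NM}. The proof there assumes a large field, with at least one element for each worker. Thus part~(a) alone covers every case proved in~\cite{NM}. Table~\ref{tab} compares the results.
\end{remark}

\begin{remark}
The model limits only the messages of the sources, but part~(a) does not rely on this freedom. Every message in its protocol has $m^2/k$ entries, and no worker has to store a full matrix. The computation cost of~\cite{NM} can also be matched within the bound~\eqref{eq:main}; see Section~\ref{sec:cost}.
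\end{remark}

\begin{table}[ht]
\caption{Workers needed for shares of relative size $1/k$ and $t-1$ colluding workers}\label{tab}
\centering
\begin{tabular}{l|l|l|l}
\hline\hline
Work & Task & Workers $N$ & Field\\
\hline
Akbari Nodehi and Maddah-Ali~\cite{NM} & any polynomial & as in~\eqref{eq:main} & large enough\\
Mital, Ling, and G\"und\"uz~\cite{MLG} & any polynomial & $k+2t-2$ & $N$ divides $|\F|-1$\\
Makkonen~\cite{Makkonen} & one product, without~\eqref{eq:master} & $k+2t-2$ & $|\F|\ge N$\\
Theorem~\ref{thm:main}(a) & any polynomial & $k+2t-2$ & $|\F|\ge N$\\
Theorem~\ref{thm:main}(b) & any polynomial & $2k+2t-3$ & any\\
\hline
\end{tabular}
\end{table}

\section{Motivating Example}\label{sec:example}

Take $k=2$ and $t=4$, for which~\cite{NM} uses $13$ workers. We use $8$, labeled by distinct $\alpha_1,\dots,\alpha_8\in\F$. Split $\mb A$ into two column blocks and $\mb B$ into two row blocks, so that $\mb A\mb B=\mb A_1\mb B_1+\mb A_2\mb B_2$. With uniformly random masks $\mb R_1,\mb R_2,\mb R_3$, give worker $n$ the share
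\[
\lsh A_n=\mb R_1+\mb R_2\alpha_n+\mb R_3\alpha_n^2+\mb A_1\alpha_n^3+\mb A_2\alpha_n^4.
\]
We want shares $\rsh B_n$ with $\sum_n\lsh A_n\rsh B_n=\mb A\mb B$. It is enough that
\[
\sum_n\rsh B_n=\sum_n\alpha_n\rsh B_n=\sum_n\alpha_n^2\rsh B_n=\mb 0,\qquad
\sum_n\alpha_n^3\rsh B_n=\mb B_1,\qquad
\sum_n\alpha_n^4\rsh B_n=\mb B_2.
\]
These are five equations in eight unknowns. By (V), any three unknowns can be chosen freely, and they determine the other five. So a uniformly random solution reveals nothing to any three workers.

\section{Dual Sharing}\label{sec:sharing}

Put $s=t-1$ and $N=k+2s$, and fix any distinct $\alpha_1,\dots,\alpha_N\in\F$. Let
\[
\mb V=\big(\alpha_n^{j-1}\mb I_d\big)_{j\in[s+k],\,n\in[N]}\in\F^{(sd+m)\times Nd}.
\]

\begin{definition}
Let $\mb A,\mb B\in\F^{m\times m}$. A \emph{left sharing} of $\mb A$ is a matrix $\lsh A\in\F^{m\times Nd}$, and a \emph{right sharing} of $\mb B$ is a matrix $\rsh B\in\F^{Nd\times m}$, such that
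\begin{equation}\label{eq:def}
\lsh A=\begin{bmatrix}\mb R&\mb A\end{bmatrix}\mb V\ \text{ for some }\mb R\in\F^{m\times sd},
\qquad\qquad
\mb V\rsh B=\begin{bmatrix}\mb 0\\ \mb B\end{bmatrix}.
\end{equation}
The \emph{shares} of worker $n$ are the $n$th column block $\lsh A_n\in\F^{m\times d}$ and the $n$th row block $\rsh B_n\in\F^{d\times m}$. To \emph{deal} a left or right sharing of a matrix is to choose one uniformly, with fresh randomness, and send each worker its share.
\end{definition}

\begin{theorem}\label{thm:sharing}
These sharings have the following properties.
\begin{enumerate}
\item[(i)] If $\lsh A$ is a left sharing of $\mb A$ and $\rsh B$ is a right sharing of $\mb B$, then $\sum_{n=1}^N\lsh A_n\rsh B_n=\mb A\mb B$.
\item[(ii)] Fix $\mb Z\in\F^{m\times m}$ and a set $\mc S$ of $s$ workers. Every assignment of shares to $\mc S$ extends to exactly one left sharing of $\mb Z$. The same holds for right sharings.
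\end{enumerate}
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:sharing}.
\end{proof}

By (ii), the matrix $\mb I_m$ has a right sharing. Fix a public one, $\rsh E$. Then (i) decodes any left sharing $\lsh Z$ of $\mb Z$:
\begin{equation}\label{eq:decode}
\mb Z=\sum_{n=1}^N\lsh Z_n\rsh E_n.
\end{equation}

\section{The Resharing Procedure}\label{sec:procedure}

We say that the workers \emph{hold} $\mb Z$ if each worker $n$ knows a \emph{summand} $\mb Z^{(n)}$, where $\mb Z=\sum_n\mb Z^{(n)}$.

To \emph{reshare $\mb Z$ on the left}, every worker deals a left sharing of its summand. Every worker then adds up the $N$ shares dealt to it. Since~\eqref{eq:def} is linear, the result is a left sharing of $\mb Z$. Resharing \emph{on the right} is the same with right sharings.

\section{The Proposed Algorithm}\label{sec:alg}

\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item \emph{Sharing:} Source $\gamma$ deals a left sharing $\lsh X^{[\gamma]}$ of its input. Worker $n$ takes $\lsh X^{[\gamma]}_n\rsh E_n$ as its summand of $\mb X^{[\gamma]}$. For a constant matrix in $\mb G$, worker $1$ takes that matrix as its summand and the others take $\mb 0$.
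\item \emph{Computation and Communication:} The workers evaluate $\mb G$ one operation at a time.
\begin{itemize}
\item For a sum, a scalar multiple, or a transpose, each worker applies the operation to its own summands.
\item For a product $\mb A\mb B$, they reshare $\mb A$ on the left and $\mb B$ on the right. Worker $n$ takes $\lsh A_n\rsh B_n$ as its summand.
\end{itemize}
At the end, they reshare the result on the left.
\item \emph{Reconstruction:} Worker $n$ sends its share of the result as $\mb O_n$. The master outputs $\sum_n\mb O_n\rsh E_n$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
Algorithm 1 satisfies \eqref{eq:correct}, \eqref{eq:workers}, and \eqref{eq:master} for every polynomial function $\mb G$ and every distribution of the inputs.
\end{theorem}
\begin{proof}
The workers hold the constants, and they hold the inputs by~\eqref{eq:decode}. If they hold the arguments of an operation, then they hold its value, by linearity or by Theorem~\ref{thm:sharing}(i). Hence $\mb O$ is a left sharing of $\mb Y$, and the master outputs $\mb Y$ by~\eqref{eq:decode}. Privacy is proved in Appendix~\ref{app:privacy}.
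\end{proof}

The sources send $m\times d$ matrices and $N=k+2t-2$, so Theorem~\ref{thm:main}(a) follows.

\subsection{Computation and communication complexity}\label{sec:cost}

This subsection is not needed for Theorem~\ref{thm:main}. It compares the resources used with those in~\cite{NM}.

\emph{Communication.} Every message has $md=m^2/k$ entries. A product takes one round and at most $2N^2$ messages.

\emph{Storage.} As in~\cite{NM}, evaluate $\mb G$ one monomial at a time. Reshare each finished monomial on the left, and add these sharings to obtain $\mb O$. The proofs are unchanged. Every summand that is not public is then the product of an $m\times d$ and a $d\times m$ matrix, and is stored in this factored form. By~\eqref{eq:def}, a left sharing can be dealt row by row, and a right sharing column by column. Incoming shares are added on arrival. So a worker needs $O((m+N)d)$ field elements beyond its input shares and the public data.

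\emph{Computation.} To deal a right sharing, choose $s$ shares uniformly and solve for the rest. In both kinds of sharing, each share is then a fixed linear combination of $s+k$ blocks. A product therefore costs each worker $O(m^2d+N(k+t)md)$ field operations.

The first term is $m^3/k$, whereas in~\cite{NM} it is $m^3/k^2$. To match this when $k^2\mid m$, run Algorithm~1 with $k^2$ in place of $k$. The shares become smaller still, and the number of workers is $k^2+2t-2$, which is at most both terms of~\eqref{eq:main}. The cost per worker and product becomes
\[
O\Big(\frac{m^3}{k^2}+N(k^2+t)\frac{m^2}{k^2}\Big),
\]
which is within the bound $O\big(m^3/k^2+N(k+t)m^2/k\big)$ of~\cite{NM}.

\section{Extension}\label{sec:ext}

We now prove Theorem~\ref{thm:main}(b). Let $q=|\F|$.

\emph{Large matrices.} The ring $\F^{d\times d}$ contains a field of order $q^d$, namely the matrices of the multiplication maps of $\F_{q^d}$. If $q^d\ge k+2t-2$, choose distinct $\alpha_n$ in this field, and let the blocks of $\mb V$ be the matrices $\alpha_n^{j-1}$. Fact (V) still applies, and the proofs of Theorems~\ref{thm:sharing} and~\ref{thm:alg} use nothing else about $\mb V$. So $k+2t-2$ workers suffice whenever $q^{m/k}\ge k+2t-2$.

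\emph{Arbitrary matrices.} Let $N=2k+2t-3=(2k-1)+2s$. The model limits only the messages of the sources. So once the workers hold the inputs, they may replace every summand $\mb Z^{(n)}$ by a larger matrix $\operatorname{diag}(\mb Z^{(n)},\mb 0)$. This padding commutes with all the operations in $\mb G$. They choose the new size so that the previous paragraph applies with $2k-1$ in place of $k$, and run Phases 2 and 3. It remains to carry out Phase 1 with $m\times d$ shares.

Identify the $\F$-vector space $\F^{m\times d}$ with a field $\mathbb K$ of order $q^{md}\ge2^k\ge2k$. Choose $\beta_1,\dots,\beta_N\in\mathbb K$ so that no value occurs more than
\[
\Big\lceil\frac N{2k}\Big\rceil\le\frac{N+2k-1}{2k}=\frac{N-s}{k}
\]
times. A source whose input has column blocks $z_1,\dots,z_k\in\mathbb K$ chooses a uniformly random solution $(x_1,\dots,x_N)\in\mathbb K^N$ of
\[
\sum_{n=1}^N\beta_n^{i-1}x_n=z_i,\qquad i\in[k],
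\]
and sends $x_n$ to worker $n$. The workers then hold the input, with summands $[\,x_n\ \ \beta_nx_n\ \cdots\ \beta_n^{k-1}x_n\,]$.

Let $|\mc S|=s$. At least $k$ distinct values $\beta_n$ occur among the $N-s$ workers outside $\mc S$. By (V), the columns of the system outside $\mc S$ have rank $k$. Hence every choice of $(x_n)_{n\in\mc S}$ extends to the same positive number of solutions. So solutions exist, and the shares sent to $\mc S$ are uniform for every input. This is all that Appendix~\ref{app:privacy} uses about the messages of the sources, and part~(b) follows.\hfill$\square$

\section{Conclusion and Discussion}

The worker bound of~\cite{NM} follows from one matrix identity, one resharing step, and the invertibility of Vandermonde matrices. The argument cuts each product along its inner dimension. It therefore does not improve the bounds of~\cite{GASP,BDT} for the different problem in which the outer partition is prescribed. Like~\cite{NM}, it assumes that all workers follow the protocol. It would be interesting to find an equally short proof for malicious workers~\cite{HMA}.

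\appendices

\section{Proof of Theorem~\ref{thm:sharing}}\label{app:sharing}

(i) By~\eqref{eq:def},
\[
\sum_n\lsh A_n\rsh B_n=\lsh A\rsh B=\begin{bmatrix}\mb R&\mb A\end{bmatrix}\mb V\rsh B=\begin{bmatrix}\mb R&\mb A\end{bmatrix}\begin{bmatrix}\mb 0\\ \mb B\end{bmatrix}=\mb A\mb B.
\]

(ii) In a left sharing of $\mb Z$, the shares of $\mc S$ form the matrix $\mb R\mb V'+\mb Z\mb V''$. Here $\mb V'$ and $\mb V''$ are the first $s$ and the last $k$ block rows of $\mb V$, restricted to the block columns in $\mc S$. By (V), $\mb V'$ is invertible, so each assignment of these shares arises from exactly one $\mb R$. (If $s=0$, then $\mb R$ is empty and the left sharing is unique.)

In a right sharing, fixing the shares of $\mc S$ leaves $s+k$ block equations in $N-s=s+k$ unknown shares. By (V), they have exactly one solution.\hfill$\square$

\section{Proof of Privacy in Theorem~\ref{thm:alg}}\label{app:privacy}

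\emph{Workers.} A smaller set sees less, so let $|\mc S|=s$. List the sharings dealt by the sources and by the workers outside $\mc S$ in order of time, breaking ties in a fixed way. Let $M_\ell$ be the shares that $\mc S$ receives from the $\ell$th of them, and let $\rho$ be the random choices of $\mc S$. The view $\mc W_{\mc S}$ is a function of $(\rho,M_1,M_2,\dots)$.

Condition on $\mc X$, on $\rho$, and on the first $\ell-1$ sharings in the list. This fixes $M_1,\dots,M_{\ell-1}$ and the matrix to be dealt next. Its sharing is chosen uniformly, so $M_\ell$ is uniform by Theorem~\ref{thm:sharing}(ii). Hence $(M_1,M_2,\dots)$ is uniform and independent of $(\mc X,\rho)$. Since $\rho$ is independent of $\mc X$, so is $\mc W_{\mc S}$. This proves~\eqref{eq:workers}.

\emph{Master.} The message $\mb O$ is a left sharing of $\mb Y$, and $\mc W_{\mc S}$ determines its shares in $\mc S$. By Theorem~\ref{thm:sharing}(ii), $\mb O$ is a function of $(\mb Y,\mc W_{\mc S})$. Since $\mb Y$ is a function of $\mc X$,
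\[
I(\mc X;\mb O,\mc W_{\mc S}\mid\mb Y)=I(\mc X;\mc W_{\mc S}\mid\mb Y)\le I(\mc X,\mb Y;\mc W_{\mc S})=I(\mc X;\mc W_{\mc S})=0.
\]
This proves~\eqref{eq:master}, even if the master colludes with $t-1$ workers.\hfill$\square$

\end{document}
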